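\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gz}{\mathrm{Gz}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}

\begin{document}

\baselineskip=16pt

\title[Symplectically Invariant Bilinear Operators]
{Higher-Order Bilinear Differential Operators Invariant under Symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grozman classified the first-order bilinear differential operators between tensor
fields that are invariant under symplectomorphisms, and found a sporadic operator of
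second order. He conjectured that the operators of order greater than two are
compositions of operators of order at most two, and that the order never exceeds five.
We prove this conjecture in every dimension. We also determine the second-order
operators. Apart from compositions they form a single three-parameter family, which we
construct explicitly. The results may be read as a description of the singular vectors
in a tensor product of two generalized Verma modules over the Lie algebra of
Hamiltonian vector fields.
\end{abstract}
\maketitle

\section{Introduction}\label{Section1}

The bilinear differential operators between tensor fields that commute with all
diffeomorphisms were classified by Grozman in \cite{G80a} and \cite{G22}. The
corresponding problem for symplectomorphisms goes back to Kirillov (see \cite{Kir} and
\cite{G01}). We begin by stating it. Let $E$ be the complexification of the symplectic
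space $(\R^{2n},\omega)$, $n\geq 1$. For a finite-dimensional $\Sp(E)$-module $V$, let
$T(V)=C^\infty(\R^{2n},V)$ be the space of tensor fields of type $V$. A Hamiltonian
vector field $\xi$ acts on $T(V)$ by the Lie derivative $L_\xi$. A bilinear
differential operator $D:T(V_1)\times T(V_2)\to T(V_3)$ is called \emph{invariant} if
\begin{equation*}
L_\xi D(s_1,s_2)=D(L_\xi s_1,s_2)+D(s_1,L_\xi s_2)
\end{equation*}
for every such $\xi$. Invariant linear operators are defined likewise. By Darboux's
theorem an invariant operator is defined on every symplectic manifold of dimension $2n$.
The \emph{order} of $D$ is the largest total number of derivatives in one of its terms.
The problem is to find all invariant $D$ when $V_1$, $V_2$, $V_3$ are irreducible.

The linear operators were found by Rudakov \cite{Rud}. Those of positive order act only
on the modules $P^r$, $0\leq r\leq n$, of primitive $r$-forms. We say that these modules
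are of \emph{form type}. We say that $D$ is \emph{derived from order $\leq c$} if it is
a finite sum of compositions
\begin{equation*}
(s_1,s_2)\longmapsto A_3D_0(A_1s_1,A_2s_2),
\end{equation*}
where the $A_i$ are invariant linear operators and $D_0$ is an invariant bilinear
operator of order at most $c$.

The bilinear operators of order zero are the $\Sp(E)$-maps $V_1\otimes V_2\to V_3$.
Those of order one are classified in \cite{G01}. That paper also contains a second-order
operator $\Gz$, which takes two symmetric $2$-tensors to a third, and it ends with two
conjectures. The first is that $\Gz$ is a special case of a more general operator. The
second is that operators of order greater than two are compositions of operators of
order at most two, and that there are none of order greater than five. To our knowledge
both have remained open. Later work around Grozman's theorem, such as \cite{IM} and
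\cite{BM}, concerns one-dimensional manifolds.

In this paper we determine the operators of order at least two. For $0\leq p\leq n-1$
let $K^p$ be the irreducible module with highest weight $(2,1^p)$, so that $K^0=S^2E$.
Call $(p,q,r)$ \emph{admissible} if $s=(p+q+r)/2$ is an integer and
$\max(p,q,r)\leq s\leq n-1$. Suppose that exactly $\kappa$ of the irreducible modules
$V_1,V_2,V_3$ are of form type. We prove the following statements (see Theorems
\ref{ThmNone}, \ref{ThmOne}, \ref{ThmTwo} and Corollary \ref{CorMain}).
\begin{enumerate}
\item[(A)] Every invariant operator has order at most $\kappa+2$. This bound is attained
for every $\kappa$ and every $n$.
\item[(B)] If $\kappa=1$ then every invariant operator is derived from order $\leq 1$. If
$\kappa\geq 2$ then it is derived from order $0$.
\item[(C)] If $\kappa=0$ then an invariant operator of order two exists if and only if
$(V_1,V_2,V_3)=(K^p,K^q,K^r)$ with $(p,q,r)$ admissible. Its second-order part is then a
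multiple of an explicit operator $\Gz_{p,q,r}$.
\end{enumerate}
These statements prove Grozman's second conjecture. Statement (C) finds the whole family
to which $\Gz$ belongs, $\Gz$ being the case $p=q=r=0$. Together with the first-order
list in \cite{G01}, which we neither use nor reprove, they solve Kirillov's problem for
bilinear operators on symplectic manifolds.

We take the same Verma module viewpoint as Kubo's construction \cite{Kubo} of third-order conformally
invariant systems, which rests on the work of Barchini, Kable, and Zierau
\cite{BKZ08}, \cite{BKZ09}. There invariance is expressed as the vanishing of a
nilradical on a covariant in a generalized Verma module. Terms are excluded by their
eigenvalues under the grading element $H_\gamma$ of a Heisenberg parabolic subalgebra,
and an operator is assembled from pieces of lower order whose failures of invariance
cancel. We use similar devices for the Lie algebra of Hamiltonian vector fields. The
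Heisenberg parabolic that appears is that of $\mathfrak{sp}(E)$, the stabilizer of a
line. It lets us pass from the plane to all dimensions. The infinitesimal character,
which restricts the parameter in \cite{Kubo}, is not used here, and the restrictions come
from the plane instead. Operators on the plane were already studied by Grozman
\cite{G80b}, and we claim no novelty for $n=1$. We prove what we need about that case.

The paper is arranged as follows. In Section \ref{Section2} we translate invariance into
equations for the symbol and introduce the Heisenberg grading. In Section \ref{Section3}
we construct $\Gz_{p,q,r}$. Section \ref{Section4} treats the plane, and Section
\ref{Section5} contains the classification.

\section{A reformulation of the problem}\label{Section2}

Write $(\cdot,\cdot)$ for the symplectic form on $E$. For $a\in E$ define
$N(a)\in\mathfrak{sp}(E)$ by $N(a)k=(a,k)a$, and put $e_a(x)=\exp((a,x))$. The complex
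vector field $\xi_a=-e_a\,a$ is Hamiltonian, and for $v\in V$ we have
\begin{equation}\label{EqnLie}
L_{\xi_a}(e_kv)=e_{k+a}\big((a,k)+N(a)\big)v.
\end{equation}

Every $\Sp(E)$-module is self-dual, so we may write the target of $D$ as $T(V_3^*)$. An
invariant operator commutes with translations and therefore has constant coefficients.
The \emph{symbol} of an operator $D$ with constant coefficients is the polynomial $\Phi$
on $\{k_1+k_2+k_3=0\}\subset E^3$, with values in $(V_1\otimes V_2\otimes V_3)^*$, for
which
\begin{equation*}
D(e_{k_1}v_1,e_{k_2}v_2)=e_{k_1+k_2}\,\Phi(k_1,k_2,k_3)(v_1,v_2,\cdot).
\end{equation*}
Let $N_i=N_i(a)$ act on trilinear forms by replacing $v_i$ with $N(a)v_i$. When $k_1$ and
$k_2$ are taken as the independent variables, let $\p_i$ be the derivative with respect
to $k_i$ in the direction $a$.

\begin{Prop}\label{PropSymbol}
The operator $D$ is invariant if and only if
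\begin{equation}\label{EqnInv}
\sum_{i=1}^3\big((a,k_i)+N_i(a)\big)\,\Phi(\ldots,k_i+a,\ldots)=0
\quad\text{whenever } k_1+k_2+k_3+a=0.
\end{equation}
This holds if and only if $\Phi$ is $\Sp(E)$-equivariant and
\begin{equation}\label{EqnSing}
\sum_{i=1}^2\big((a,k_i)\,\p_i^{\,s}+sN_i(a)\,\p_i^{\,s-1}\big)\Phi=0
\quad\text{for all } a\in E \text{ and } s\geq 2.
\end{equation}
\end{Prop}

\begin{proof}
By (\ref{EqnLie}), equation (\ref{EqnInv}) expresses invariance under $\xi_a$. The Taylor
coefficients of $\xi_a$ with respect to $a$ span the polynomial Hamiltonian fields, and
invariance at a given point involves only a finite jet of $\xi$. This gives the first
claim. Now eliminate $k_3$ and expand (\ref{EqnInv}) in $a$. The terms of degree one
cancel, those of degree two express equivariance, and those of degree $s+1$ give
(\ref{EqnSing}).
\end{proof}

Let $\fh$ be the Lie algebra of polynomial Hamiltonian vector fields, and let $\fh_j$
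consist of those that vanish to order at least $j$ at the origin, so that
$\fh_1/\fh_2=\mathfrak{sp}(E)$. The generalized Verma module
$M(V^*)=U(\fh)\otimes_{U(\fh_1)}V^*$ is the space of linear functionals on $T(V)$ that
depend on a finite jet at the origin. It is identified with $\C[E]\otimes V^*$ by
evaluation on the fields $e_kv$. Proposition \ref{PropSymbol} then says that $\Phi$ is an
$\Sp(E)$-map from $V_3$ to the space of \emph{singular vectors} in
$M(V_1^*)\otimes M(V_2^*)$, that is, the vectors killed by $\fh_2$.

We call the solutions of (\ref{EqnInv}) \emph{invariant symbols}. The equation is
homogeneous, so from now on $\Phi$ is homogeneous, of degree $\nu$. The equation is also
symmetric in the three indices, and we permute them freely.

A linear operator with symbol $A(k)$ is invariant if and only if
\begin{equation*}
A(k+a)\big((a,k)+N(a)\big)=\big((a,k)+N(a)\big)A(k).
\end{equation*}
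This amounts to equivariance together with (\ref{EqnSing}), the sum being replaced by its
first term. Write $\Psi\circ_iA$ for the symbol obtained from $\Psi$ by replacing $v_i$
with $A(k_i)v_i$. For $i=3$ this corresponds to composition with the formal adjoint of
$A$, which is invariant when $A$ is. If $\Delta\Psi$ denotes the left side of
(\ref{EqnInv}) for an arbitrary symbol $\Psi$, then for invariant $A$ we have
\begin{equation}\label{EqnComp}
\Delta(\Psi\circ_iA)=(\Delta\Psi)\circ_iA.
\end{equation}

Let $\iota_k$ denote contraction with $(k,\cdot)$ on $\Lambda E$. The exterior derivative
$d$ and the symplectic codifferential $\delta$ are invariant operators on $T(\Lambda E)$,
with symbols $k\wedge{}$ and $\iota_k$. They induce operators $d_\pm:T(P^r)\to
T(P^{r\pm1})$, where $d_+$ is the primitive part of $d$ and $d_-=\delta$. The operator
$d_2=d\delta$ preserves $T(P^r)$ and has symbol $N(k)$.

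\begin{Thm}\cite{Rud}\label{ThmRud}
Up to scalars, the nonzero homogeneous invariant linear operators of positive order
between tensor fields of irreducible types are $d_+:T(P^r)\to T(P^{r+1})$ and
$d_-:T(P^{r+1})\to T(P^r)$ for $0\leq r<n$, and $d_2:T(P^r)\to T(P^r)$ for
$1\leq r\leq n$.
\end{Thm}

Unless stated otherwise the $V_i$ are irreducible. By a \emph{covariant} we mean a
homogeneous equivariant polynomial map from $E$ to a space of trilinear forms. The
covariant
\begin{equation*}
Z(k)=\Phi(0,k,-k)
\end{equation*}
is called the \emph{first vertex symbol} of $\Phi$. The other two vertex symbols are
defined by permuting the indices. The next lemma is the usual principal symbol argument.

\begin{Lem}\label{LemLead}
Let $\Phi\neq0$ be invariant. Write it as a polynomial in $k_1$ and $k=k_2$, and let $j$
be the least degree in $k_1$ that occurs. Then $j\leq2$, and the part of degree $j$ is
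\begin{equation}\label{EqnLead}
\sum_A Z_A(k)\circ_1A,
\end{equation}
where $A$ runs over the operators of order $j$ among $1,d_+,d_-,d_2$ that are defined and
nonzero on $T(V_1)$, and each $Z_A$ is a covariant of degree $\nu-j$. In particular, if
$V_1$ is not of form type then $Z\neq0$.
\end{Lem}

\begin{proof}
In (\ref{EqnSing}) the term with $i=1$ lowers the degree in $k_1$ by $s-1$, and the term
with $i=2$ preserves it. So the part of degree $j$ is killed by the first term. It is
also equivariant. Hence it is the symbol of an invariant linear operator of order $j$
from $T(V_1)$ to $T\big((S^{\nu-j}E\otimes V_2\otimes V_3)^*\big)$, and Theorem
\ref{ThmRud} applies.
\end{proof}

Fix $a,a^*\in E$ with $(a,a^*)=1$. Let $\Pi$ be their span and $E'=\Pi^\perp$. Let
$H_\gamma\in\fg=\mathfrak{sp}(E)$ act by $1$ on $a$, by $-1$ on $a^*$, and by $0$ on
$E'$. The eigenspaces of $\operatorname{ad}H_\gamma$ give the Heisenberg grading
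\begin{equation*}
\fg=\fg(-2)\oplus\fg(-1)\oplus\fg(0)\oplus\fg(1)\oplus\fg(2),
\end{equation*}
and $\fn=\fg(1)\oplus\fg(2)$ kills $a$. If $V$ is irreducible with highest weight
$(\lambda_1,\ldots,\lambda_n)$, we call $w(V)=\lambda_1$ the \emph{width} of $V$. It is
the largest eigenvalue of $H_\gamma$ on $V$. The corresponding eigenspace is $V^\fn$,
which is irreducible under $\Sp(E')$ with highest weight $(\lambda_2,\ldots,\lambda_n)$.
The modules of form type are those of width at most one.

For $r\geq1$ the eigenspaces of $H_\gamma$ on $P^r$ for $1$ and $-1$ are
$a\wedge P^{r-1}(E')$ and $a^*\wedge P^{r-1}(E')$, and the eigenspace for $0$ is
isomorphic to $P^r(E')\oplus P^{r-2}(E')$. From this one reads off three standard facts.
First, $d_\pm^2=0$. Second, $d_+d_-$ and, if $r<n$, $d_-d_+$ are nonzero multiples of
$d_2$ on $T(P^r)$. Third, in $P^r$ we have
\begin{equation}\label{EqnKer}
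\ker N(k)=\im d_+(k)+\im d_-(k)\qquad(k\neq0).
\end{equation}

\begin{Lem}\label{LemTop}
Let $Y$ be a nonzero covariant with values in $V_1^*\otimes V_2^*\otimes V_3^*$. For each
$i$, the tensor $Y(a)$ has a nonzero component on whose $i$-th factor $H_\gamma$ acts by
$w(V_i)$. Moreover $\deg Y\leq w(V_1)+w(V_2)+w(V_3)$.
\end{Lem}

\begin{proof}
Since $\Sp(E)$ is transitive on $E\setminus\{0\}$, we have $Y(a)\neq0$. By equivariance
$\fn$ kills $Y(a)$, and $H_\gamma$ acts on it by $\deg Y$. The latter gives the
inequality. The contractions of $Y(a)$ with vectors in the two other factors span a
nonzero $\fn$-stable subspace of $V_i^*$. This subspace contains a nonzero vector of
$(V_i^*)^\fn$, which gives the first claim.
\end{proof}

\begin{Lem}\label{LemDiv}
Let $r\geq1$ and $m\geq2$. Let $Y:E\to(P^r)^*$ be a homogeneous polynomial of degree $m$
such that $Y(k)$ vanishes on $\ker N(k)$ for all $k\neq0$. Then $Y(k)=Y_1(k)\circ N(k)$
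for a polynomial $Y_1$ of degree $m-2$, which may be chosen to depend linearly and
equivariantly on $Y$.
\end{Lem}

\begin{proof}
This is the Borel--Weil argument. The polynomials $Y$ in question form an $\Sp(E)$-module
$\mathcal Y$, and evaluation at $a$ maps $\mathcal Y$ to $((P^r)^*)^\fn$. A map from an
irreducible module $U$ to $\mathcal Y$ is determined by its composite with this
evaluation. The composite is an $\Sp(E')$-map from $U/\fn U$ to $P^{r-1}(E')$, and it
vanishes unless $H_\gamma$ acts on $U/\fn U$ by $1-m$. Thus only the highest weight
$(m-1,1^{r-1})$ can occur in $\mathcal Y$, and it occurs at most once. The nonzero map
$Y_1\mapsto Y_1\circ N$ is therefore onto $\mathcal Y$. It has an equivariant right
inverse by complete reducibility.
\end{proof}

If $\nu\geq2$ then $t_1^\nu,t_2^\nu,t_3^\nu$ are linearly independent on the plane
$t_1+t_2+t_3=0$. For $\nu=2$ they form a basis of the quadratic forms, and we define
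covariants $Q_1,Q_2,Q_3$ by
\begin{equation*}
\Phi(t_1k,t_2k,t_3k)=t_1^2Q_1(k)+t_2^2Q_2(k)+t_3^2Q_3(k).
\end{equation*}
In this case $Z=Q_2+Q_3$.

\begin{Lem}\label{LemLine}
Let $\Phi$ be invariant. If $\nu\geq2$ then $N_2(k)N_3(k)Z(k)=0$. If $\nu=2$ then
$N_i(k)Q_i(k)=0$ for $i=1,2,3$.
\end{Lem}

\begin{proof}
We may take $k=a$. Put $\varphi=\Phi(t_1a,t_2a,t_3a)$, viewed as a function of $t_1,t_2$.
Equivariance and the cases $s=2,3$ of (\ref{EqnSing}) give
\begin{equation*}
(N_1+N_2+N_3)\varphi=0,\qquad (N_1\p_1+N_2\p_2)\varphi=0,\qquad
(N_1\p_1^2+N_2\p_2^2)\varphi=0.
\end{equation*}
Apply $\p_1+\p_2$ to the second equation, subtract the third, and use the first. We obtain
$\p_1\p_2N_3\varphi=0$. So $N_3\varphi$ is a combination of $t_1^\nu$ and $t_2^\nu$. For
$\nu=2$ this says $N_3Q_3(a)=0$, and the other two equations follow by symmetry. Likewise
$N_2\varphi$ is a combination of $t_1^\nu$ and $t_3^\nu$. Hence $N_2N_3\varphi$ is a
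multiple of $t_1^\nu$, and it vanishes at $t_1=0$.
\end{proof}

\section{The $\Gz_{p,q,r}$ operators}\label{Section3}

In this section we identify $E$ with $E^*$ and sum over repeated indices. We regard $K^p$
as the highest component of $\Lambda^{p+1}E\otimes E$. A field of type
$\Lambda E\otimes E$ is written $S=S_j\otimes dx^j$, where the $S_j$ are differential
forms. To avoid signs we arrange that the $S_j$ are odd. If their degree is even, we
multiply $S$ by an auxiliary odd constant, a different one for each argument, and remove
these constants at the end.

Let $\iota_i$ be contraction with $\p/\p x^i$. Define matrices of forms by
\begin{equation*}
b_{ij}=\iota_iS_j,\qquad B_{ij}=b_{ij}+b_{ji},\qquad
C_{ij}=\frac{\p S_j}{\p x^i}-\frac{\p S_i}{\p x^j}+db_{ji},\qquad F=dC.
\end{equation*}
The entries of $B$ and $F$ are even, those of $C$ are odd, and $dB=C+C^t$. When $S$ is a
metric, $B$, $C$, $F$ are, up to constants, the metric, its Christoffel symbols of the
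first kind, and the linear part of its curvature.

For a matrix $P$ of forms that depends linearly on $S$, put
$\Delta_\xi P=P(L_\xi S)-L_\xi P(S)$, where $L_\xi$ treats $P$ as a covariant $2$-tensor
with values in forms. Let $J_i^m=\p\xi^m/\p x^i$ and $\Gamma_i^m=dJ_i^m$, with $i$ as the
row index.

\begin{Lem}\label{LemDefect}
We have $\Delta_\xi B=0$, $\Delta_\xi C=\Gamma B$, and
$\Delta_\xi F=-\Gamma C^t-C\Gamma^t$.
\end{Lem}

\begin{proof}
The matrix $b$ is a tensor, so $\Delta_\xi B=0$. We have
$(L_\xi S)_j=L_\xi(S_j)+J_j^mS_m$, and on forms
$[\p/\p x^i,L_\xi]=J_i^m\,\p/\p x^m+\Gamma_i^m\iota_m$. Hence
\begin{equation*}
\Delta_\xi\Big(\frac{\p S_j}{\p x^i}\Big)
=\Gamma_i^mb_{mj}+\frac{\p^2\xi^m}{\p x^i\p x^j}S_m,\qquad
\Delta_\xi(db_{ji})=\Gamma_j^mb_{mi}+\Gamma_i^mb_{jm}.
\end{equation*}
These give $\Delta_\xi C_{ij}=\Gamma_i^mB_{mj}$. Applying $d$ to
$C(L_\xi S)=L_\xi C+\Gamma B$, we find
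$\Delta_\xi F=\Gamma C-C\Gamma^t-\Gamma\,dB=-\Gamma C^t-C\Gamma^t$.
\end{proof}

Let $\pi$ be the constant matrix of the Poisson bivector. For three fields
$S^{(1)},S^{(2)},S^{(3)}$, with matrices $B_i,C_i,F_i$, define
\begin{equation}\label{EqnTheta}
\Theta=B_1\pi F_2\pi B_3-C_1^t\pi C_2^t\pi B_3-C_1^t\pi B_2\pi C_3-B_1\pi C_2\pi C_3.
\end{equation}

\begin{Prop}\label{PropTheta}
The trilinear operator $\Theta$ commutes with all Hamiltonian vector fields.
\end{Prop}

\begin{proof}
If $\xi$ is Hamiltonian then $\pi\Gamma=-\Gamma^t\pi$. Call this matrix $G$. By Lemma
\ref{LemDefect} and the Leibniz rule, the failures of invariance of the four products in
(\ref{EqnTheta}) are, in order,
\begin{align*}
&-B_1GC_2^t\pi B_3+B_1\pi C_2GB_3,\\
&-B_1GC_2^t\pi B_3-C_1^t\pi B_2GB_3,\\
&-B_1GB_2\pi C_3+C_1^t\pi B_2GB_3,\\
&\phantom{{}-{}}B_1GB_2\pi C_3+B_1\pi C_2GB_3.
\end{align*}
The first line is the sum of the other three.
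\end{proof}

Let $(p,q,r)$ be admissible and $s=(p+q+r)/2$. For fields of types $K^p,K^q,K^r$ the
entries of $\Theta$ have degree $2s+2$. For compactly supported $S^{(3)}$, define
$\Gz_{p,q,r}$ through integration by parts by
\begin{equation}\label{EqnGz}
\int\big\langle \Gz_{p,q,r}(S^{(1)},S^{(2)}),S^{(3)}\big\rangle\,\omega^n
=\int\tr(\Theta\pi)\wedge\omega^{n-1-s}.
\end{equation}

\begin{Lem}\label{LemForms}
The space of $\Sp(E')$-invariant trilinear forms on
$P^p(E')\times P^q(E')\times P^r(E')$ is zero unless $(p,q,r)$ is admissible. In the
admissible case it has dimension one, and it is spanned by the top-degree form
$\alpha_1\wedge\alpha_2\wedge\alpha_3\wedge\omega^{n-1-s}$ on $E'$.
\end{Lem}

\begin{proof}
By Weyl's first fundamental theorem \cite{Weyl}, the invariants are spanned by complete
contractions with the symplectic form. A contraction within a primitive form is zero. So
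the numbers of contractions between the three pairs of forms must be $s-r$, $s-q$, $s-p$.
These must be nonnegative integers, and then there is only one complete contraction up to
sign. By the multinomial theorem, the $s$-fold contraction of
$\alpha_1\wedge\alpha_2\wedge\alpha_3$ with $\pi$ is a nonzero multiple of it. Hence it
vanishes if $s>n-1$.

If $s\leq n-1$, take a symplectic basis $\{\epsilon_i,\epsilon_i^*\}$ of $E'$ and disjoint
index sets $I_1,I_2,I_3$ of sizes $s-p$, $s-q$, $s-r$. The forms
$\alpha_1=\epsilon_{I_2}\wedge\epsilon_{I_3}$,
$\alpha_2=\epsilon_{I_1}\wedge\epsilon^*_{I_3}$ and
$\alpha_3=\epsilon^*_{I_1}\wedge\epsilon^*_{I_2}$ are primitive, and their product with
$\omega^{n-1-s}$ is nonzero.
\end{proof}

\begin{Thm}\label{ThmExist}
For admissible $(p,q,r)$, the operator
$\Gz_{p,q,r}:T(K^p)\times T(K^q)\to T(K^r)$ is invariant, homogeneous of order two, and
nonzero.
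\end{Thm}

\begin{proof}
Invariance follows from Proposition \ref{PropTheta}, and each term of $\Theta$ contains
two derivatives. The symbol is obtained by substituting exponential fields with
$k_1+k_2+k_3=0$ in the integrand of (\ref{EqnGz}). Let $x,y$ be coordinates on $\Pi$ with
$\pi^{xy}=1$, and let $\alpha_1,\alpha_2,\alpha_3$ be constant primitive forms on $E'$ of
degrees $p,q,r$. We absorb the auxiliary constants in the $\alpha_i$, so that these are
even. Put
\begin{equation*}
S^{(1)}=\alpha_1\,dy\otimes dy,\qquad S^{(2)}=e^x\alpha_2\,dy\otimes dy,\qquad
S^{(3)}=e^{-x}\alpha_3\,dx\otimes dx.
\end{equation*}
These fields have the required types, because the irreducible
$\Sp(\Pi)\times\Sp(E')$-submodule $S^2\Pi\otimes P^p(E')$ of $\Lambda^{p+1}E\otimes E$
contains the highest weight vector.

Every term of $\Theta$ has degree $2s+2$. A term in which some $\iota_i$ acts on one of
the $\alpha$'s has degree greater than two along $\Pi$, and so vanishes. We may therefore
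compute on $\Pi$ and multiply by $\alpha_1\alpha_2\alpha_3$. On $\Pi$ we have $C_1=0$, and
the only nonzero entries of $B_1$, $B_3$, $C_3$ are
\begin{equation*}
(B_1)_{yy}=2,\qquad (B_3)_{xx}=2e^{-x},\qquad (C_3)_{xx}=-e^{-x}dx.
\end{equation*}
Also $(C_2)_{xy}=e^xdy$ and $(F_2)_{xy}=e^xdx\wedge dy$. It follows that
\begin{equation*}
\tr(\Theta\pi)=(4-2)\,\alpha_1\wedge\alpha_2\wedge\alpha_3\wedge dx\wedge dy.
\end{equation*}
By Lemma \ref{LemForms}, its product with $\omega^{n-1-s}$ is nonzero for suitable
$\alpha_i$.
\end{proof}

\section{Invariant operators on $\R^2$}\label{Section4}

Throughout this section $n=1$, and $\Phi$ is an invariant symbol of degree $\nu$ with
$V_i=S^{l_i}E$. We call $(l_1,l_2,l_3)$ the \emph{type} of $\Phi$. Evaluating at
$v_i=u_i^{l_i}$, we view $\Phi$ as a polynomial in the $k_i$ and in $u_1,u_2,u_3\in E$.
Then $N_i(a)$ is $(a,u_i)$ times the derivative with respect to $u_i$ in the direction
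$a$. A covariant is a polynomial in the brackets
\begin{equation*}
c_i=(k,u_i),\qquad x_{ij}=(u_i,u_j).
\end{equation*}

Substitute $u_1=a$, $k=a^*+ta$, $u_2=a^*+z_2a$ and $u_3=a^*+z_3a$ in $Z$, and put
$X=t-z_2$, $Y=t-z_3$. The brackets become
\begin{equation}\label{EqnSub}
c_1=-1,\quad c_2=X,\quad c_3=Y,\quad x_{12}=x_{13}=1,\quad x_{23}=Y-X.
\end{equation}
So $Z$ becomes a homogeneous polynomial $f(X,Y)$ of degree
\begin{equation*}
m=\tfrac12(\nu+l_2+l_3-l_1).
\end{equation*}
By equivariance and homogeneity, $f\neq0$ if $Z\neq0$.

\begin{Lem}\label{LemWave}
If $m\geq3$ then $f$ is a multiple of $(X-Y)^m$. If $m=2$ then $X^2$ and $Y^2$ have the
same coefficient in $f$.
\end{Lem}

\begin{proof}
At $k_1=0$ and $u_1=a$ the term with $i=1$ in (\ref{EqnSing}) vanishes. In the other term
$(a,k)=1$, $\p_2=\p_X+\p_Y$, and $N_2=-\p_X$. The cases $s=2,3$ thus read
\begin{equation*}
(\p_Y-\p_X)(\p_X+\p_Y)f=0,\qquad (\p_Y-2\p_X)(\p_X+\p_Y)^2f=0.
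\end{equation*}
The first equation gives the claim for $m=2$. It also shows that $(\p_X+\p_Y)f$ is a
multiple of $(X+Y)^{m-1}$. If $m\geq3$, the second equation forces this multiple to be
zero.
\end{proof}

We call $\Phi$ \emph{exceptional} if it is nonzero, has degree $2$, and has type
$(2,2,2)$.

\begin{Prop}\label{PropPlane}
Suppose that $\nu\geq2$ and $Z\neq0$.
\begin{enumerate}
\item If $l_2\geq2$ then $\nu\leq3$.
\item If $\Phi$ is not exceptional and $l_2\geq2$, then $N_3(k)Z(k)=0$.
\item If $\Phi$ is not exceptional and $N_3(k)Z(k)=0$, then $l_3\leq1$.
\end{enumerate}
\end{Prop}

\begin{proof}
We first use a different substitution, namely $k=a$ and $u_i=a^*+z_ia$. Then $c_i=1$,
$x_{ij}=z_i-z_j$, and $N_i=\p/\p z_i$. So $Z$ becomes a homogeneous polynomial in
$z_1-z_2$ and $z_1-z_3$, say of degree $M$. By Lemma \ref{LemLine} it has the form
$\alpha(z_1-z_2)^M+\beta(z_1-z_3)^M$. We take $\beta=0$ if $M=0$. Then $N_3(k)Z(k)=0$ if
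and only if $\beta=0$. Restoring homogeneity gives
\begin{equation*}
Z=c_1^{l_1-M}\big(\alpha\,x_{12}^Mc_2^{l_2-M}c_3^{l_3}
+\beta\,x_{13}^Mc_2^{l_2}c_3^{l_3-M}\big),
\end{equation*}
and by (\ref{EqnSub}) we obtain
\begin{equation}\label{EqnTwo}
\pm f=\alpha X^{l_2-M}Y^{l_3}+\beta X^{l_2}Y^{l_3-M}.
\end{equation}
Thus $f$ has at most two monomials, and Lemma \ref{LemWave} shows that $m\leq2$. If
$l_3=0$ then $f$ does not involve $Y$, and the same lemma gives $m\leq1$.

Suppose that $l_2\geq2$. By Lemma \ref{LemLead} the second vertex symbol is also nonzero.
So the bounds just proved hold for $m'=\frac12(\nu+l_1+l_3-l_2)$ as well. Since
$m+m'=\nu+l_3$, we get $\nu\leq2$ if $l_3=0$ and $\nu\leq3$ otherwise. This proves (1).

Next suppose that $X^2$ or $Y^2$ occurs in $f$. Then both do, and (\ref{EqnTwo}) gives
$l_2=l_3=M=2$. From $m=2$ we get $l_1=\nu$, and then $m'\leq2$ gives $\nu=2$. So $\Phi$ is
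exceptional.

If $\Phi$ is not exceptional, it follows that $f$ has degree at most one in each
variable. By (\ref{EqnTwo}), $l_2\geq2$ then forces $\beta=0$, and $\beta=0$ forces
$l_3\leq1$. This proves (2) and (3).
\end{proof}

\begin{Lem}\label{LemQuad}
Suppose that $\nu=2$. If $l_i\geq3$ then $Q_i=0$. In type $(1,1,2)$ we have $Q_3=0$. If
$\Phi$ is exceptional then there is a constant $\tau\neq0$ with
\begin{equation*}
Q_1=\tau\,c_1^2x_{23}^2,\qquad Q_2=\tau\,c_2^2x_{13}^2,\qquad Q_3=\tau\,c_3^2x_{12}^2.
\end{equation*}
\end{Lem}

\begin{proof}
By Lemma \ref{LemLine}, $Q_i$ is unchanged when a multiple of $k$ is added to $u_i$. Hence
it is divisible by $c_i^{l_i}$. As it has degree two in $k$, the first claim follows.

In type $(1,1,2)$ we have $Q_3=\tau_3c_3^2x_{12}$, and $Q_2$ is divisible by $c_2$. Since
$Z=Q_2+Q_3$, the coefficient of $Y^2$ in $f$ is $\tau_3$. The coefficient of $X^2$ is zero
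because $l_2=1$. So $\tau_3=0$ by Lemma \ref{LemWave}.

In type $(2,2,2)$ the $Q_i$ have the displayed form with constants $\tau_i$, and
$f=\tau_2X^2+\tau_3Y^2$. Lemmas \ref{LemWave} and \ref{LemLead} give
$\tau_2=\tau_3\neq0$, and by symmetry $\tau_1=\tau_3$.
\end{proof}

\begin{Lem}\label{LemTwoForms}
If $\Phi\neq0$ and $l_1,l_2\leq1$, then $l_3\leq2$.
\end{Lem}

\begin{proof}
Suppose that $l_1=1$. If $\Phi\circ_1d_+\neq0$, it is a nonzero invariant symbol of type
$(0,l_2,l_3)$. Otherwise $\Phi$, which is linear in $u_1$, vanishes for $u_1=k_1$. Then
$\Phi=(k_1,u_1)\Psi=\Psi\circ_1d_-$ for a polynomial $\Psi$ of type $(0,l_2,l_3)$, and
$\Psi$ is invariant by (\ref{EqnComp}). So we may assume that $l_1=0$, and in the same way
that $l_2=0$.

Let $l_3\geq2$. The third vertex symbol is a nonzero multiple of $c_3^{l_3}$, so
$\nu=l_3$. Hence $\Phi$ is a polynomial of degree $l_3$ in $y_1=(k_1,u_3)$ and
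$y_2=(k_2,u_3)$. The case $s=2$ of (\ref{EqnSing}) reads
\begin{equation*}
(a,u_3)^2\Big((a,k_1)\frac{\p^2\Phi}{\p y_1^2}+(a,k_2)\frac{\p^2\Phi}{\p y_2^2}\Big)=0
\quad\text{for all } a\in E.
\end{equation*}
Both second derivatives therefore vanish, and $l_3=2$.
\end{proof}

\section{Invariant operators on $\R^{2n}$}\label{Section5}

Now let $n$ be arbitrary, and let $\Phi$ be an invariant symbol of degree $\nu$. Decompose
each $V_i$ into irreducible $\Sp(\Pi)$-modules $S^l\Pi$; here $l\leq w(V_i)$. Restrict
$\Phi$ to $k_1,k_2,k_3\in\Pi$ and to a triple of summands. By (\ref{EqnInv}) the result is
an invariant symbol on the plane, which we call a \emph{planar component} of $\Phi$. The
planar components of a covariant are defined in the same way. Lemma \ref{LemTop} has the
following consequence, which we use repeatedly:
\begin{equation}\label{EqnStar}
\text{for each $i$, a nonzero covariant has a nonzero planar component with }l_i=w(V_i).
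\end{equation}

\begin{Prop}\label{PropKey}
Suppose that $\Phi\neq0$ and $\nu\geq2$.
\begin{enumerate}
\item If at least two of the $V_i$ are not of form type, then $\nu\leq3$.
\item If none of the $V_i$ is of form type, then $\Phi$ has an exceptional planar
component. In particular $\nu=2$.
\end{enumerate}
\end{Prop}

\begin{proof}
We may assume that $V_1$ and $V_2$ are not of form type. Then $Z\neq0$ by Lemma
\ref{LemLead}. By (\ref{EqnStar}) it has a nonzero planar component with $l_2\geq2$, and
(1) follows from Proposition \ref{PropPlane}(1).

Suppose that no planar component of $\Phi$ is exceptional. By Proposition
\ref{PropPlane}(2), the covariant $N_3(k)Z(k)$ has no nonzero planar component with
$l_2\geq2$. By (\ref{EqnStar}) it is zero. Proposition \ref{PropPlane}(3) now shows that
every nonzero planar component of $Z$ has $l_3\leq1$. By (\ref{EqnStar}) again, $V_3$ is
of form type. This proves (2).
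\end{proof}

\begin{Thm}\label{ThmNone}
Suppose that none of $V_1,V_2,V_3$ is of form type, and let $D\neq0$ be a homogeneous
invariant operator of order at least two. Then $(V_1,V_2,V_3)=(K^p,K^q,K^r)$ with
$(p,q,r)$ admissible, and $D$ is a multiple of $\Gz_{p,q,r}$.
\end{Thm}

\begin{proof}
By Proposition \ref{PropKey} we have $\nu=2$. Let $U_i$ be the multiplicity space of
$S^2\Pi$ in $V_i^*$. By Lemma \ref{LemQuad} the parts of type $(2,2,2)$ of $Q_1,Q_2,Q_3$
are
\begin{equation*}
c_1^2x_{23}^2\otimes\tau,\qquad c_2^2x_{13}^2\otimes\tau,\qquad c_3^2x_{12}^2\otimes\tau
\end{equation*}
with a single tensor $\tau\in U_1\otimes U_2\otimes U_3$. This tensor is
$\Sp(E')$-invariant, and by Proposition \ref{PropKey}(2) the linear map $\Phi\mapsto\tau$
is injective. In particular each $Q_i$ is nonzero. Lemma \ref{LemQuad} and
(\ref{EqnStar}) then give $w(V_i)=2$. Hence $U_i\cong(V_i^*)^\fn$ is irreducible under
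$\Sp(E')$, of width at most two.

We claim that each $U_i$ has width at most one. There is nothing to prove if $n=1$.
Otherwise, by symmetry, suppose that $U_3$ has width two. Choose $b,b^*\in E'$ with
$(b,b^*)=1$, and define $H'$ from $b,b^*$ as $H_\gamma$ was defined from $a,a^*$. Since
$\tau$ is a nonzero invariant and $U_3$ is irreducible, $\tau$ has a nonzero component
with $H'$-eigenvalues $(h_1,h_2,-2)$, where $h_1+h_2=2$. Exchanging the first two indices
if necessary, we may assume that $h_1\leq1$.

Let $Q'$ and $N'$ be the derivatives at $t=0$ of $Q_3(b+ta)$ and $N_3(b+ta)$. By Lemma
\ref{LemLine} we have
\begin{equation*}
N_3(b)Q_3(b)=0,\qquad N_3(b)Q'+N'Q_3(b)=0.
\end{equation*}
Since $(a,b)=0$, the operators $N'$ and $N_3(b)$ commute. It follows that
\begin{equation}\label{EqnNN}
N_3(b)^2Q'=0.
\end{equation}
Let $\Xi\in\fg(-1)$ be the root vector with $\Xi a=b$. It raises $H'$-eigenvalues by one.
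As $Q_3$ is quadratic, $Q'$ is also the derivative of $Q_3(a+tb)$, and so
$Q'=\Xi\cdot Q_3(a)$ by equivariance.

Use subscripts for the $H_\gamma$-eigenvalues on the three factors, and write $\Xi_i$ for
the action of $\Xi$ on the $i$-th factor. The eigenvalue $3$ does not occur, so
\begin{equation*}
Q'_{(1,-2,2)}=\Xi_1\,Q_3(a)_{(2,-2,2)}+\Xi_2\,Q_3(a)_{(1,-1,2)}.
\end{equation*}
The last term comes from planar components of type $(1,1,2)$, and vanishes by Lemma
\ref{LemQuad}. Under the identification of the extreme eigenspaces with the $U_i$, the
tensor $Q_3(a)_{(2,-2,2)}$ is a nonzero multiple of $\tau$. Thus (\ref{EqnNN}) gives
$N_3(b)^2\,\Xi_1\tau=0$.

Now $N(b)^2$ is injective on vectors of $H'$-eigenvalue $-2$. Also $\Xi$ is the lowering
element of an $\mathfrak{sl}(2)$-triple with neutral element $H_\gamma-H'$, so it is
injective on vectors on which that element acts by $2-h_1>0$. The component of $\tau$
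chosen above is therefore not killed by $N_3(b)^2\,\Xi_1$. This contradiction proves the
claim.

It follows that $(V_1,V_2,V_3)=(K^p,K^q,K^r)$, with $U_1,U_2,U_3$ equal to $P^p(E')$,
$P^q(E')$, $P^r(E')$. By Lemma \ref{LemForms} the triple $(p,q,r)$ is admissible, and
$\tau$ is unique up to a scalar. So the same is true of $\Phi$, and Theorem
\ref{ThmExist} finishes the proof.
\end{proof}

In the remaining cases we use the following observation. Suppose that each $Z_A$ in
(\ref{EqnLead}) is the first vertex symbol of an invariant symbol $\Psi_A$ of degree
$\nu-j$. Then $\Phi-\sum_A\Psi_A\circ_1A$ is invariant and vanishes to order greater than
$j$ in $k_1$. If this can be done for every $\Phi$, then by Lemma \ref{LemLead} we reach
zero after at most three steps.

\begin{Thm}\label{ThmOne}
Suppose that exactly one of $V_1,V_2,V_3$ is of form type. Then every invariant operator
has order at most three and is derived from order $\leq1$.
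\end{Thm}

\begin{proof}
The bound is Proposition \ref{PropKey}(1). Let $V_1$ be the module of form type, and fix
$A$ in (\ref{EqnLead}) with $Z_A\neq0$. Put $e=\nu-j$, and let $T(P^r)$ be the target of
$A$. It suffices to show that $e\leq1$ and that $Z_A$ is the first vertex symbol of an
invariant symbol of degree $e$.

First let $r\geq1$. Put $A'=d_2,\,d_\mp,\,1$ according as $A=1,\,d_\pm,\,d_2$, regarded as
an operator from $T(P^r)$ to $T(V_1)$. Since $d_\pm^2=0$, the part of
$\Phi'=\Phi\circ_1A'$ of least degree in $k_1$ is a nonzero multiple of $Z_A\circ_1d_2$.
This part is nonzero, because the images of the $N(k_1)$ span $P^r$. As $\Phi'$ has degree
$e+2$, Proposition \ref{PropKey}(1) gives $e\leq1$.

The symbols $\Phi'\circ_1d_\pm$ vanish to order at least three in $k_1$, so they are zero
by Lemma \ref{LemLead}. By (\ref{EqnKer}), $\Phi'$ vanishes whenever
$v_1\in\ker N(k_1)$. Apply Lemma \ref{LemDiv} to the parts of $\Phi'$ that are homogeneous
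in $k_1$. We obtain $\Phi'=\Psi\circ_1d_2$ with $\Psi$ equivariant of degree $e$, and the
first vertex symbol of $\Psi$ is a nonzero multiple of $Z_A$. Since $e\leq1$, the
expansion in the proof of Proposition \ref{PropSymbol} shows that
$\Delta\Psi=(N_1\p_1+N_2\p_2)\Psi$, which does not depend on $k_1$ or $k_2$. By
(\ref{EqnComp}) it vanishes for $v_1\in\im N(k_1)$, for every $k_1$. Hence
$\Delta\Psi=0$, and $\Psi$ is invariant.

Now let $r=0$. We show that $Z_A$ is the symbol of an invariant linear operator on
$T(V_2)$. Theorem \ref{ThmRud} then gives $e=0$, and $Z_A$ is itself an invariant symbol.
There are two cases. If $V_1=P^0$ and $A=1$, then $Z_A$ is the symbol of $D(1,\cdot)$.
Otherwise $V_1=P^1$, $A=d_-$, and $j=1$. Then $\Phi\circ_1d_+$ has its first argument in
$P^0$ and vanishes to order at least two in $k_1$, so it is zero by Lemma \ref{LemLead}.
This means that $D(\xi,\cdot)=0$ for every Hamiltonian field $\xi$. Let $\eta$ be the
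Euler vector field. Since $L_\xi\eta$ is Hamiltonian whenever $\xi$ is, the linear
operator $D(\eta,\cdot)$ is invariant. As $d_+\eta=0$ and $d_-\eta$ is a nonzero constant,
(\ref{EqnLead}) shows that its symbol is a nonzero multiple of $Z_A$.
\end{proof}

\begin{Lem}\label{LemRealize}
Suppose that $w(V_1)\leq2$ and that $V_2$ and $V_3$ are of form type. Then every covariant
with values in $(V_1\otimes V_2\otimes V_3)^*$ is the first vertex symbol of a homogeneous
operator derived from order $0$.
\end{Lem}

\begin{proof}
By passing to direct summands, it suffices to treat the reducible modules
$V_1=\Lambda E\otimes\Lambda E$ and $V_2=V_3=\Lambda E$. View a trilinear form as a
function of odd vectors $\theta_0,\theta_1,\theta_2,\theta_3$, of which the first two
belong to $V_1$. By the first fundamental theorem, the algebra $\mathcal Z$ spanned by the
covariants is generated by the even elements
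$y_{\alpha\beta}=y_{\beta\alpha}=(\theta_\alpha,\theta_\beta)$ and the odd elements
$\psi_\alpha=(k,\theta_\alpha)$.

Let $\mathcal R\subset\mathcal Z$ be the space of first vertex symbols of operators
derived from order $0$. It is graded by the degrees in $k$ and in each $\theta_\alpha$,
and it contains all polynomials in the $y_{\alpha\beta}$. Let $i=2$ or $3$. Up to signs
that depend only on the degrees, $\circ_i\,\delta$ multiplies a vertex symbol by $\psi_i$,
and $\circ_i\,d$ applies to it the derivative $D_i$ with respect to $\theta_i$ in the
direction $k$. So $\mathcal R$ is stable under $\psi_2$, $\psi_3$, $D_2$, $D_3$.

The $D_i$ kill the $\psi_\alpha$. For a formal polynomial $g$ in the $y_{\alpha\beta}$ we
have $D_ig\equiv\psi_0\p_{0i}g+\psi_1\p_{1i}g$ modulo the ideal
$\mathcal I=(\psi_2,\psi_3)$, where $\p_{\alpha i}=\p/\p y_{\alpha i}$. Put
$\Omega=\p_{02}\p_{13}-\p_{03}\p_{12}$. Then, modulo $\mathcal I$,
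\begin{align*}
D_2\p_{13}g-D_3\p_{12}g&\equiv\psi_0\,\Omega g,\\
D_3\p_{02}g-D_2\p_{03}g&\equiv\psi_1\,\Omega g,\\
D_2D_3g&\equiv\psi_0\psi_1\,\Omega g.
\end{align*}
A nonzero differential operator with constant coefficients is surjective on polynomials.
Hence $\mathcal Z=\mathcal R+\psi_2\mathcal Z+\psi_3\mathcal Z$. Iterating this equality
and using $\mathcal I^3=0$, we get $\mathcal Z=\mathcal R$.
\end{proof}

\begin{Thm}\label{ThmTwo}
Suppose that at least two of $V_1,V_2,V_3$ are of form type. Then every invariant operator
is derived from order $0$. Its order is at most five, and at most four unless all three
modules are of form type.
\end{Thm}

\begin{proof}
Let $V_2$ and $V_3$ be of form type, and let $\Phi\neq0$. If $V_1$ is not of form type
then $Z\neq0$, and (\ref{EqnStar}) together with Lemma \ref{LemTwoForms} gives
$w(V_1)=2$. So in all cases Lemma \ref{LemRealize} applies to each $Z_A$ in
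(\ref{EqnLead}), and the first claim follows.

For the bounds we use the inequality in Lemma \ref{LemTop}. If $V_1$ is not of form type
then $j=0$ and $\nu\leq2+1+1$. If it is, then $j\leq2$ and $\nu-j\leq1+1+1$.
\end{proof}

The bounds in the three theorems are attained for every $n$. Indeed, for vector fields
$v,v'$ and a symmetric $2$-tensor $S$, the invariant operators
\begin{equation*}
\Gz_{0,0,0},\qquad L_{d_2v}S,\qquad (d_2v)(d_2v')\in T(S^2E),\qquad d_+\{d_-v,d_-v'\}
\end{equation*}
are nonzero and have orders $2,3,4,5$. Here $\{\cdot,\cdot\}$ is the Poisson bracket. They
involve $0,1,2,3$ modules of form type, respectively. We thus arrive at Grozman's
conjecture in the following sharper form.

\begin{Cor}\label{CorMain}
On a symplectic manifold of any dimension, every invariant bilinear differential operator
between tensor fields of irreducible types is the sum of an operator derived from order
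$\leq1$ and, for admissible types $(K^p,K^q,K^r)$, a multiple of $\Gz_{p,q,r}$. The
largest order that occurs is five. Consequently, the singular vectors in a tensor product
$M(V_1)\otimes M(V_2)$ of generalized Verma modules over $\fh$ have degree at most five.
\end{Cor}

\end{document}
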